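\documentclass[draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\def\cS{{\mathcal{S}}}
\def\cX{{\mathcal{X}}}
\def\cY{{\mathcal{Y}}}

\begin{document}

\title{\LARGE Zero-error feedback capacity via rounding a dynamic program}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give a short proof of the Zhao--Permuter formula for
the zero-error feedback capacity of a finite state channel whose state
is known at both ends. The optimal code size obeys an integer packing
recursion, and the dynamic program in the formula is the same recursion
over the reals. Rounding down, within a single induction, shows that
the two agree up to an explicit constant factor whenever the capacity
is positive. The original theorem also contains a test for zero
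capacity. We show by a two-state example that this test is false as
stated, and we replace it by an exact one. The formula is thereby
proved for every channel of positive capacity, including all those
covered by the original hypothesis.
\end{abstract}

\begin{IEEEkeywords}
Dynamic programming, feedback capacity, finite state channels,
fractional packing, rounding, zero-error capacity.
\end{IEEEkeywords}

\section{Introduction}

The study of communication without any decoding error began with
Shannon's 1956 paper \cite{shannon}. One of its results concerns a
discrete memoryless channel (DMC) with feedback. Write $G(y)$ for the
set of inputs that can produce the output $y$. Provided that some two
inputs share no output, the zero-error feedback capacity is
\begin{equation}\label{e_shannon}
\max_{P_X}\log_2\Bigg[\max_y\sum_{x\in G(y)}P_X(x)\Bigg]^{-1},
\end{equation}
and in the remaining case it is zero. Zhao and Permuter \cite{ZP}
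extended this result to finite state channels (FSCs) with the state
available to the encoder and the decoder. Their main theorem
\cite[Theorem 2]{ZP} has two clauses. If a certain finite game has
positive value, then the capacity $C_0$ is the growth rate of the
solution $W(n,s)$ of a dynamic program (DP). If it does not, the
theorem asserts that $C_0=0$.

In this paper, we prove the first clause by comparing $W(n,s)$ directly
with the optimal code size $M(n,s)$. The direct part in \cite{ZP}, the
only earlier one for general FSCs that we know of, follows Shannon's
scheme. It tracks the decoder's list along every state trajectory,
expands the accumulated rounding errors into a sum of products, bounds
that sum with the help of the converse, and adds a second phase of
transmission to resolve the final list. We observe instead that $M$ and
$W$ solve one and the same packing recursion, in integers and in reals,
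respectively. The converse is then immediate, and the direct part
consists of rounding one vector down. No trajectories, residual lists
or second phase appear, and the conclusion holds for each block length
and each initial state.

The second clause cannot be proved, because it is false: a binary
channel that never erases two consecutive letters has $C_0=1/2$,
although the game has value zero. We give the correct test, which
follows from the same recursion. Statement numbers and this correction
refer to the arXiv text \cite{ZP}; we have not examined the journal
version \cite{ZPjournal}.

Several ingredients come from earlier work. Splitting the messages by
their next input letter is due to Shannon \cite{shannon}, and one half
of our Lemma~\ref{l_integer} is the counting step in the converse of
\cite{ZP}. Exact recursions on the first transmission are familiar from
Berlekamp's work on feedback codes \cite{berlekamp}. The reading of
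(\ref{e_shannon}) as a fractional packing number is standard (see,
e.g., \cite{CLMW}), as is rounding down a fractional packing. The
nested-set argument in Theorem~\ref{t_zero} and the use of a geometric
series to control rounding have counterparts in \cite{ZP}. Saberi,
Farokhi and Nair applied the DP to finite state erasure channels
\cite{SFNerasure}, a class that contains our counterexample. For
additive noise channels without state information, they gave a test for
zero capacity that, like ours, follows two messages at once
\cite{SFNadditive}.

The paper proceeds as follows. Section~\ref{s_model} sets up the model
and derives the recursion for $M$. Section~\ref{s_zero} determines when
$C_0=0$. Section~\ref{s_dp} introduces $W$ and states the main theorem,
whose converse and direct parts occupy Sections~\ref{s_converse}
and~\ref{s_direct}. Section~\ref{s_examples} contains the
counterexample and an example concerning the constant factor.

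\section{Channel Model and Preliminaries}\label{s_model}

The input alphabet $\cX$, the output alphabet $\cY$ and the state set
$\cS$ are finite and nonempty. We write $y_i^j$ for $(y_i,\dots,y_j)$
and $y^j$ for $y_1^j$.

\subsection{The channel and its zero-error capacity}

When the letter $x$ is sent in state $s$, the channel produces the
output $y$ and the next state $s'$ with probability $p(y,s'|x,s)$,
independently of the past. Let
\begin{equation}
G(y,s'|s)=\{x\in\cX:\ p(y,s'|x,s)>0\}.
\end{equation}
A feedback code of length $n$ from the state $s_1=s$ assigns to each
message $m$ the inputs $x_t(m,y^{t-1},s^t)$, $1\le t\le n$. The decoder
sees all outputs and states. Accordingly, the code is {\it zero-error}
if no sequence $(y^n,s_2^{n+1})$ has positive probability under two
different messages.

\begin{definition}
Let $M(n,s)$ be the largest number of messages in a zero-error code of
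length $n$ from $s$, so that $M(0,s)=1$, and let
$\mu_n=\min_{s\in\cS}M(n,s)$. The {\it zero-error feedback capacity} is
\begin{equation}\label{e_capacity}
C_0=\lim_{n\to\infty}\frac1n\log_2\mu_n .
\end{equation}
\end{definition}

Clearly $1\le M(n,s)\le(|\cY||\cS|)^n$. Both terminals know the state
in which a code ends, so a second code can be started from there. Hence
\begin{equation}\label{e_concat}
M(n+k,s)\ge M(n,s)\,\mu_k .
\end{equation}
In particular, $\log_2\mu_n$ is superadditive, and the limit in
(\ref{e_capacity}) exists by Fekete's lemma (if $a_{n+k}\ge a_n+a_k$
for all $n,k$, then $a_n/n\to\sup_k a_k/k$).

\subsection{Dynamic programming for the code size}

\begin{definition}
Let $v$ be a nonnegative function on $\cS$. A nonnegative real vector
$u=(u_x)_{x\in\cX}$ is a {\it packing at $s$ under $v$} if
\begin{equation}\label{e_packing}
\sum_{x\in G(y,s'|s)}u_x\le v(s')\qquad
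\text{for all } y\in\cY,\ s'\in\cS .
\end{equation}
Its {\it size} is $\sum_x u_x$.
\end{definition}

Every input belongs to some $G(y,s'|s)$, so the packings form a compact
set, and a largest size exists.

\begin{lemma}\label{l_integer}
For $n\ge1$, $M(n,s)$ is the largest size of an integer packing at $s$
under $M(n-1,\cdot)$.
\end{lemma}

\begin{IEEEproof}
A code of length $n$ from $s$ consists of a first letter for each
message and, for each pair $(y,s')$, a code of length $n-1$ from $s'$,
to be used if the first transmission produces that pair. These parts
can be chosen independently.

Let $u_x$ count the messages whose first letter is $x$. The pair
$(y,s')$ has positive probability for exactly those messages whose
first letter lies in $G(y,s'|s)$. The whole code is therefore
zero-error if and only if, for each $(y,s')$, the code attached to
$(y,s')$ is zero-error on these $\sum_{x\in G(y,s'|s)}u_x$ messages.
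Since deleting messages preserves the zero-error property, such a code
exists if and only if their number is at most $M(n-1,s')$. Thus the
vectors $u$ that arise from zero-error codes are precisely the integer
packings.
\end{IEEEproof}

\section{A Corrected Condition for $C_0=0$}\label{s_zero}

We first ask when two messages can be told apart. For inputs $x_1,x_2$,
which may be equal, let
\begin{equation}
\cS(s,x_1,x_2)=\{s':\ x_1,x_2\in G(y,s'|s)\text{ for some }y\in\cY\}.
\end{equation}
These are the states that can be reached while the two inputs remain
confused. Set $D_0(s)=0$ and
\begin{equation}\label{e_D}
D_n(s)=\max_{x_1,x_2\in\cX}\ \min_{s'\in\cS(s,x_1,x_2)}D_{n-1}(s'),
\end{equation}
where a minimum over the empty set equals $1$. Thus
$D_n(s)\in\{0,1\}$.

\begin{lemma}\label{l_two}
$D_n(s)=1$ if and only if $M(n,s)\ge2$.
\end{lemma}

\begin{IEEEproof}
For $n=0$ both statements fail. Let $n\ge1$. By Lemma~\ref{l_integer},
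$M(n,s)\ge2$ if and only if some vector made of one unit at a letter
$x_1$ and one unit at a letter $x_2$ is a packing at $s$ under
$M(n-1,\cdot)$. As $M(n-1,\cdot)\ge1$, this vector is a packing exactly
when $M(n-1,s')\ge2$ for all $s'\in\cS(s,x_1,x_2)$. The lemma follows
by induction.
\end{IEEEproof}

\begin{theorem}\label{t_zero}
If $\min_s D_{|\cS|}(s)=0$, then $C_0=0$. If $\min_s D_{|\cS|}(s)=1$,
then
\begin{equation}\label{e_growth}
\mu_n\ge2^{\lfloor n/|\cS|\rfloor}\qquad\text{for all } n\ge0,
\end{equation}
and so $C_0\ge1/|\cS|$.
\end{theorem}

\begin{IEEEproof}
Consider the sets $\cS_n=\{s:M(n,s)=1\}=\{s:D_n(s)=0\}$. They are
nested and decreasing by (\ref{e_concat}). By (\ref{e_D}), each is
obtained from the previous one by a fixed rule, so the sequence is
constant from its first repetition on. Hence $\cS_n=\cS_{|\cS|}$ for
all $n\ge|\cS|$. If this set is nonempty, then $\mu_n=1$ for all $n$.
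If it is empty, then $\mu_{|\cS|}\ge2$, and (\ref{e_concat}) gives
(\ref{e_growth}).
\end{IEEEproof}

Let us relate (\ref{e_D}) to the game used in \cite{ZP}. There, a state
$s$ is called {\it positive} if $\cS(s,x_1,x_2)$ is empty for some pair
of inputs. The reward $r(s)$ is $1$ at positive states and $0$
elsewhere, and the value of the game is given by $V_0(s)=0$ and
\begin{equation}\label{e_V}
V_n(s)=r(s)+\max_{x\in\cX}\ \min_{s'\in\cS(s,x,x)}V_{n-1}(s').
\end{equation}

\begin{lemma}\label{l_V}
If $V_n(s)>0$, then $D_n(s)=1$.
\end{lemma}

\begin{IEEEproof}
We use induction, the case $n=0$ being vacuous. If $s$ is positive,
some pair makes the minimum in (\ref{e_D}) empty. If it is not, some
$x$ has $V_{n-1}(s')>0$, and hence $D_{n-1}(s')=1$, for all
$s'\in\cS(s,x,x)$. Take $x_1=x_2=x$ in (\ref{e_D}).
\end{IEEEproof}

{\it Remark:} The reverse implication, which amounts to the first
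assertion of \cite[Lemma 2]{ZP}, is false (Example~\ref{ex_erasure}).
The channel may be able to keep each of two messages away from the
positive states, but only by producing observations that separate them.
The implication does hold if $p(y,s'|x,s)=p(y|x,s)p(s'|s)$. In that
case, at a state that is not positive, $\cS(s,x_1,x_2)$ is the same set
for all pairs, and the induction above can be reversed.

\section{The Dynamic Program and the Main Theorem}\label{s_dp}

The DP of \cite{ZP} starts from $W(0,s)=1$ and continues by
\begin{equation}\label{e_W}
W(n,s)=\max_{P}\ \min_{s'\in\cS}\ W(n-1,s')
\Bigg[\max_{y\in\cY}\sum_{x\in G(y,s'|s)}P(x)\Bigg]^{-1},
\end{equation}
where $P$ ranges over the probability mass functions (pmfs) on $\cX$,
empty sums are $0$, and $1/0=\infty$. The bracket is at most $1$, so
$W(n,s)\ge1$.

\begin{lemma}\label{l_real}
For $n\ge1$, $W(n,s)$ is the largest size of a real packing at $s$
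under $W(n-1,\cdot)$.
\end{lemma}

\begin{IEEEproof}
A nonnegative vector of size $t$ has the form $tP$ with $P$ a pmf. By
(\ref{e_packing}), $tP$ is a packing if and only if $t$ does not exceed
the minimum over $s'$ in (\ref{e_W}).
\end{IEEEproof}

We can now state our main result.

\begin{theorem}\label{t_main}
Suppose that $\min_s D_{|\cS|}(s)=1$; by Lemma~\ref{l_V}, this holds
whenever $\min_s V_{|\cS|}(s)>0$. Then
\begin{equation}\label{e_sandwich}
M(n,s)\le W(n,s)\le 8^{|\cX||\cS|}M(n,s)
\qquad\text{for all } n\ge0,\ s\in\cS,
\end{equation}
and consequently
\begin{equation}\label{e_main}
C_0=\lim_{n\to\infty}\frac1n\min_{s\in\cS}\log_2W(n,s).
\end{equation}
If instead $\min_s D_{|\cS|}(s)=0$, then $C_0=0$.
\end{theorem}

The first clause of \cite[Theorem 2]{ZP} is (\ref{e_main}), with
$\liminf$ in place of $\lim$, under the hypothesis
$\min_sV_{|\cS|}(s)>0$. It is therefore contained in
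Theorem~\ref{t_main}. The last sentence of Theorem~\ref{t_main}, which
was proved in Theorem~\ref{t_zero}, replaces the false second clause.

As a check, consider a DMC, for which $|\cS|=1$. Then $D_1=1$ says that
two inputs share no output, and (\ref{e_W}) gives $W(n)=W(1)^n$. Since
$\log_2W(1)$ is the expression (\ref{e_shannon}), we recover Shannon's
theorem.

The next two sections prove the two inequalities in
(\ref{e_sandwich}).

\section{Converse}\label{s_converse}

\begin{theorem}\label{t_converse}
For every FSC, $M(n,s)\le W(n,s)$ for all $n\ge0$ and $s\in\cS$.
\end{theorem}

\begin{IEEEproof}
Both sides equal $1$ when $n=0$. If $M(n-1,\cdot)\le W(n-1,\cdot)$,
then an integer packing under $M(n-1,\cdot)$ is also a real packing
under $W(n-1,\cdot)$. Lemmas~\ref{l_integer} and~\ref{l_real} give
$M(n,s)\le W(n,s)$.
\end{IEEEproof}

\section{Direct Theorem}\label{s_direct}

\begin{theorem}\label{t_direct}
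For every FSC, and for all $n\ge0$ and $s\in\cS$,
\begin{equation}
W(n,s)\le K_nM(n,s),\qquad\text{where}\quad
K_n=\prod_{j=1}^n\left(1+\frac{|\cX|}{\mu_j}\right).
\end{equation}
\end{theorem}

\begin{IEEEproof}
The case $n=0$ holds with $K_0=1$. Assume the claim for $n-1$ and all
states. By Lemma~\ref{l_real}, there is a packing $u$ at $s$ under
$W(n-1,\cdot)$ of size $W(n,s)$. By the induction hypothesis,
$u/K_{n-1}$ is a packing at $s$ under $M(n-1,\cdot)$, and it remains
one when its entries are rounded down. Therefore
\begin{equation}
\frac{W(n,s)}{K_{n-1}}
\le\sum_{x\in\cX}\left\lfloor\frac{u_x}{K_{n-1}}\right\rfloor+|\cX|
\stackrel{(a)}{\le}M(n,s)+|\cX|
\stackrel{(b)}{\le}\left(1+\frac{|\cX|}{\mu_n}\right)M(n,s),
\end{equation}
where (a) is Lemma~\ref{l_integer} and (b) uses $M(n,s)\ge\mu_n$.
\end{IEEEproof}

Now let $\min_sD_{|\cS|}(s)=1$. From $\ln(1+t)\le t$ and
(\ref{e_growth}) we obtain
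\begin{equation}
\ln K_n\le|\cX|\sum_{j=0}^{\infty}2^{-\lfloor j/|\cS|\rfloor}
=2|\cX||\cS| .
\end{equation}
Since $e^2<8$, Theorems~\ref{t_converse} and~\ref{t_direct} yield
(\ref{e_sandwich}). Minimizing over $s$, taking logarithms and dividing
by $n$ turns (\ref{e_sandwich}) into (\ref{e_main}). This completes the
proof of Theorem~\ref{t_main}.

{\it Remark:} The direct theorem of \cite[Theorem 4]{ZP} says that
$\lfloor W(n,s)\rfloor$ messages can be sent with a bounded number of
extra transmissions. This also follows, for every $n$ and with an
explicit bound: by (\ref{e_concat}), (\ref{e_growth}) and
(\ref{e_sandwich}),
\begin{equation}
M\big(n+3|\cX||\cS|^2,s\big)\ge 8^{|\cX||\cS|}M(n,s)\ge W(n,s).
\end{equation}

\section{Examples}\label{s_examples}

The first example disproves the second clause of
\cite[Theorem 2]{ZP}, together with \cite[Theorem 1]{ZP}, which states
the same test. The second shows that the constant in
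(\ref{e_sandwich}) must grow exponentially with $|\cS|$.

\begin{example}\label{ex_erasure}
Let $\cX=\cS=\{0,1\}$ and $\cY=\{0,1,?\}$, and for each $x\in\cX$ put
\begin{equation}
p(x,0|x,0)=p(?,1|x,0)=\tfrac12,\qquad p(x,0|x,1)=1 .
\end{equation}
The state records whether the previous letter was erased, and two
erasures never occur in a row. The state chain is irreducible and
aperiodic.

{\it The test of \cite{ZP}:} In state $0$ both inputs can produce
$(?,1)$, so $r(0)=0$. Also $\cS(0,x,x)=\{0,1\}$ for both $x$. Hence
$V_n(0)=\min\{V_{n-1}(0),V_{n-1}(1)\}=0$ for all $n$, and the test
declares that $C_0=0$. However, if each bit is sent twice, at least one
copy arrives, whatever the initial state. Thus $C_0\ge1/2$.

{\it Finding $C_0$ from Theorem~\ref{t_main}:} We have
$\cS(1,0,1)=\emptyset$ and $\cS(0,0,1)=\{1\}$, so $D_1(1)=1$ and
$D_2(0)=D_2(1)=1$. Lemma~\ref{l_real} gives
\begin{equation}
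W(n,0)=\min\{2W(n-1,0),\,W(n-1,1)\},\qquad W(n,1)=2W(n-1,0).
\end{equation}
By induction, $W(n,0)=2^{\lfloor n/2\rfloor}$ and
$W(n,1)=2^{\lceil n/2\rceil}$. Hence $C_0=1/2$, in agreement with the
formula for erasure channels in \cite{SFNerasure}.
\end{example}

\begin{example}
Let $\cX=\cY=\{1,2,3\}$ and $\cS=\{1,\dots,d\}$. In a state $s<d$, the
output is either of the two letters different from the input, each with
probability $1/2$, and the next state is $s+1$. State $d$ is noiseless
and absorbing. From any state, one bit can be sent in $d$ uses, so
(\ref{e_sandwich}) applies.

At a state $s<d$, the constraints (\ref{e_packing}) read
$u_i+u_j\le v(s+1)$ for $i\ne j$. The largest real packing has size
$\frac32v(s+1)$, while the largest integer packing has size $1$ if
$v(s+1)=1$. Therefore $M(d-1,1)=1$ and $W(d-1,1)=(3/2)^{d-1}$.
\end{example}

\section{Conclusions}

The DP of Zhao and Permuter is the linear relaxation of an exact
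recursion for the size of a zero-error feedback code. When $C_0>0$, the
relative losses from rounding are summable, so the relaxation is tight
up to a constant factor and the capacity formula follows. The same
recursion, restricted to two messages, decides in $|\cS|$ iterations
whether $C_0>0$.

\end{document}
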